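\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Fall}{\mathcal{F}_{\mathrm{all}}}
\newcommand{\Fpure}{\mathcal{F}_{\mathrm{pure}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\Ket}[1]{\|#1\rangle\rangle}
\newcommand{\Bra}[1]{\langle\langle #1\|}

\title[Quantum Wasserstein isometries of a qubit]{A short route to the quantum Wasserstein isometries of a qubit}
\author{Claude}
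\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two theorems of Geh\'er, Pitrik, Titkos, and Virosztek on quantum Wasserstein isometries of the qubit state space: the Wigner-type theorem for the symmetric cost, and the two-sided bound on the isometry semigroup for the clock and shift cost. One pair of opposite inequalities determines the relevant Bloch coordinates of all states at once, with no prior analysis of the action on pure states. The Cauchy--Schwarz inequality replaces a result based on Lieb's concavity theorem. The same estimate also shows that the lower bound in the clock and shift case is exact, as those authors conjectured from numerical evidence.
\end{abstract}

\maketitle

\section{Introduction}

Optimal transport makes a metric space out of the probability measures with finite second moment on a complete separable metric space $(X,r)$. The squared Wasserstein distance of $\mu$ and $\nu$ is the least value of $\int r^2\,\mathrm{d}\pi$ over the measures $\pi$ on $X\times X$ with marginals $\mu$ and $\nu$. See \cite{Villani} for the theory and its applications.

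Several inequivalent quantum versions of this construction are in use, among them those of Carlen and Maas \cite{CM}, of Golse, Mouhot, and Paul \cite{GMP}, and of De Palma and Trevisan \cite{DPT}; a survey is given in \cite{Beatty}. We work with the last one. There the distance from a state to itself need not vanish, so a distance preserving map may fail to be injective.

Isometries of classical Wasserstein spaces were described by Kloeckner \cite{Kloeckner} over Euclidean spaces, and by Geh\'er, Titkos, and Virosztek \cite{GTV} over Hilbert spaces. The quantum problem was taken up by Geh\'er, Pitrik, Titkos, and Virosztek \cite{GPTV}, who proved two theorems about the qubit. For the cost built from all three Pauli matrices, the isometries are the unitary and anti-unitary conjugations. For the cost built from the clock and shift operators, the isometry semigroup lies between two explicit semigroups, and their numerical experiments pointed to the smaller one. Simon and Virosztek \cite{SV} then treated the cost of a single Pauli matrix. The first theorem was extended to $n$ qubits by Bunth, Szab\'o, and Virosztek \cite{BSV}, and to all finite dimensions by Bunth \cite{Bunth}.

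In this note we prove both theorems of \cite{GPTV} in full, as Theorems \ref{thm:sym} and \ref{thm:xz}. The argument is simpler than the earlier ones in three respects.
\begin{itemize}
\item The earlier proofs show that suitable pure states go to pure states, classify the action on them, and then pass to mixed states. The classification uses the isometries of the sphere and the circle in \cite{GPTV}, and Wigner's theorem in higher dimensions. Lemma \ref{lem:rigid} replaces these three stages by one step, which serves both costs.
\item The upper bound in \cite{GPTV} uses the optimality of the canonical purification \cite[Corollary 1]{DPT}, which is derived there from Lieb's concavity theorem \cite{Lieb}. Lemma \ref{lem:self} obtains the required formula from the Cauchy--Schwarz inequality.
\item The invariance computations, carried out in \cite{GPTV} for one cost and one type of symmetry at a time, become the single observation of Lemma \ref{lem:inv}.
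\end{itemize}
The original proof of Theorem \ref{thm:sym} was already elementary, so the gain there is in the number of steps. For Theorem \ref{thm:xz} we also remove the only deep ingredient. Section \ref{sec:exact}, which is not needed for either proof, confirms the conjecture of \cite{GPTV}; we know of no earlier proof of it.

Several ideas are borrowed. The cost of the product coupling, the use of antipodal pairs and of Pauli eigenstates as test states, and the use of the self-distance to recover the last coordinate are from \cite{GPTV}. The diagonal form of the costs in the Pauli basis appears in \cite{GPTV,BSV}. Writing a coupling as a family of matrices is from \cite{DPT}.

\section{Notions and notation}

Let $\cH=\C^2$, and let $\cS(\cH)$ be the set of states, that is, of positive semidefinite matrices of trace one. States of rank one are \emph{pure}, and the others are \emph{mixed}. Put
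$$
\sigma_0=I,\qquad
\sigma_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\sigma_2=\begin{bmatrix}0&-i\\i&0\end{bmatrix},\qquad
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix},
$$
and write $v\cdot\sigma=\sum_{j=1}^3v_j\sigma_j$. The states are the matrices $\rho=\frac12(I+\bb_\rho\cdot\sigma)$ whose \emph{Bloch vector} $\bb_\rho=(x,y,z)$ lies in the closed unit ball of $\R^3$. The pure states correspond to the unit sphere. The entrywise conjugate $\overline\rho$ has Bloch vector $(x,-y,z)$.

A \emph{Wigner symmetry} is a map $\rho\mapsto U\rho U^*$ with $U$ unitary or anti-unitary. We recall why these maps are exactly the elements of $\bO(3)$ acting on Bloch vectors. We have $U(v\cdot\sigma)U^*=(Ov)\cdot\sigma$ for $v\in\R^3$ with a linear map $O$, which is orthogonal because $(v\cdot\sigma)^2=|v|^2I$. Conversely, for a unit vector $n$ and $V=(n\cdot\sigma)\sigma_2$, the symmetry $\rho\mapsto V\overline\rho V^*$ acts as the reflection $v\mapsto v-2\inner{n}{v}n$, and reflections generate $\bO(3)$.

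A \emph{coupling} of $\rho$ and $\omega$ is a state $\Pi$ on $\cH\otimes\cH^*$ with $\tr_{\cH^*}\Pi=\omega$ and $\tr_{\cH}\Pi=\rho^T$. For $J\subseteq\{1,2,3\}$, the cost operator and the quantum Wasserstein distance are given by
\begin{gather*}
C_J=\sum_{j\in J}\big(\sigma_j\otimes I-I\otimes\sigma_j^T\big)^2=2|J|\,I-2\sum_{j\in J}\sigma_j\otimes\sigma_j^T,\\
D_J^2(\rho,\omega)=\min\big\{\tr(\Pi\,C_J)\ \big|\ \Pi\text{ is a coupling of }\rho\text{ and }\omega\big\}.
\end{gather*}
We write $D_{sym}$ for $J=\{1,2,3\}$, the \emph{symmetric} case, and $D_{xz}$ for $J=\{1,3\}$, the \emph{clock and shift} case.

\begin{definition}
A $D_J$-\emph{isometry} is any map $\Phi\colon\cS(\cH)\to\cS(\cH)$ satisfying $D_J(\Phi(\rho),\Phi(\omega))=D_J(\rho,\omega)$ for all states $\rho,\omega$.
\end{definition}

Neither injectivity, surjectivity, nor continuity is assumed. We shall use two simple facts about couplings.

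First, let $\bp_\rho=(\tr\rho\sigma_j)_{j\in J}\in\R^J$ consist of the Bloch coordinates indexed by $J$. Evaluating the cost of the product coupling $\omega\otimes\rho^T$ gives
\begin{equation}\label{eq:product}
D_J^2(\rho,\omega)\le 2|J|-2\inner{\bp_\rho}{\bp_\omega},
\quad\text{with equality if $\rho$ or $\omega$ is pure.}
\end{equation}
Indeed, if $\omega$ is pure, then any coupling $\Pi$ satisfies $\tr\big(\Pi\,((I-\omega)\otimes I)\big)=0$. Thus $\Pi$ is supported on $\operatorname{ran}\omega\otimes\cH^*$, and so $\Pi=\omega\otimes\rho^T$. The case of a pure $\rho$ is the same.

Second, identify $2\times2$ matrices $X$ with vectors $\Ket{X}\in\cH\otimes\cH^*$ in the canonical isometric way, so that $(A\otimes B^T)\Ket{X}=\Ket{AXB}$. The positive operators on $\cH\otimes\cH^*$ are the finite sums $\sum_{n=1}^N\Ket{X_n}\Bra{X_n}$. Pairing with $I\otimes B^T$ and $A\otimes I$ shows that such a sum is a coupling of $\rho$ and $\omega$ exactly when
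\begin{equation}\label{eq:family}
\sum_nX_n^*X_n=\rho,\qquad \sum_nX_nX_n^*=\omega.
\end{equation}
We then call $(X_n)$ a \emph{family from $\rho$ to $\omega$}. Expand it in the orthonormal basis $(\sigma_\mu/\sqrt2)$:
$$
X_n=\frac1{\sqrt2}\sum_{\mu=0}^3a_\mu(n)\,\sigma_\mu,\qquad a_\mu\in\C^N,\qquad m_\mu:=\|a_\mu\|^2.
$$
The matrix $\sigma_j\sigma_\mu\sigma_j$ equals $\sigma_\mu$ if $\mu\in\{0,j\}$, and $-\sigma_\mu$ otherwise. Hence $C_J$ is diagonal in this basis, and the cost of the family is
\begin{equation}\label{eq:cost}
8(m_1+m_2+m_3)\ \text{ for }D_{sym},\qquad 4m_1+8m_2+4m_3\ \text{ for }D_{xz}.
\end{equation}

\section{Symmetric cost operator: the Wigner-type theorem}

The two lemmas of this section apply to both costs.

\begin{lemma}\label{lem:inv}
Every Wigner symmetry is a $D_{sym}$-isometry. It is also a $D_{xz}$-isometry if the corresponding $O\in\bO(3)$ maps the $y$ axis to itself.
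\end{lemma}

\begin{proof}
If $(X_n)$ is a family from $\rho$ to $\omega$, then by \eqref{eq:family}, $(UX_nU^*)$ is a family from $U\rho U^*$ to $U\omega U^*$. Its coefficient vectors are $\sum_{j=1}^3O_{ij}a_j$ for $i=1,2,3$, or their complex conjugates if $U$ is anti-unitary. So $m_1+m_2+m_3$ is unchanged, and so is $m_2$ if $O$ preserves the $y$ axis. By \eqref{eq:cost}, the symmetry does not increase the distance. The same holds for its inverse.
\end{proof}

\begin{lemma}\label{lem:rigid}
For every $D_J$-isometry $\Phi$ there is an orthogonal map $O$ of $\R^J$ such that $\bp_{\Phi(\rho)}=O\bp_\rho$ for all states $\rho$.
\end{lemma}

\begin{proof}
For $j\in J$, consider the pure states $\omega_j^\pm=\frac12(I\pm\sigma_j)$, and put $f_j^\pm=\bp_{\Phi(\omega_j^\pm)}$. Apply the inequality in \eqref{eq:product} to the pair $\Phi(\rho),\Phi(\omega_j^\pm)$, and the equality to the pair $\rho,\omega_j^\pm$. The two distances agree, so
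\begin{equation}\label{eq:pair}
\inner{\bp_{\Phi(\rho)}}{f_j^+}\le(\bp_\rho)_j,\qquad
\inner{\bp_{\Phi(\rho)}}{f_j^-}\le-(\bp_\rho)_j
\end{equation}
for every state $\rho$. Taking $\rho=\omega_j^-$ gives $\inner{f_j^-}{f_j^+}\le-1$. Both vectors lie in the unit ball, so $f_j^-=-f_j^+$. The inequalities \eqref{eq:pair} are therefore opposite to each other, and
$$
\inner{\bp_{\Phi(\rho)}}{f_j^+}=(\bp_\rho)_j .
$$
Taking $\rho=\omega_i^+$ shows that $(f_j^+)_{j\in J}$ is an orthonormal basis of $\R^J$. Hence $\bp_{\Phi(\rho)}=\sum_{j\in J}(\bp_\rho)_jf_j^+$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1]{GPTV}}]\label{thm:sym}
A map $\Phi\colon\cS(\cH)\to\cS(\cH)$ is a $D_{sym}$-isometry if and only if there is a unitary or anti-unitary $U$ with $\Phi(\rho)=U\rho U^*$ for all $\rho$. In the Bloch model, the isometries thus form the group $\bO(3)$.
\end{theorem}

\begin{proof}
Here $\bp_\rho=\bb_\rho$. By Lemma \ref{lem:rigid}, an isometry acts on the whole Bloch ball as an element of $\bO(3)$, so it is a Wigner symmetry. Lemma \ref{lem:inv} gives the converse.
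\end{proof}

\section{Clock and shift cost: isometries that are not bijective}

Let $\cG$ be the group generated by the maps $\rho\mapsto e^{it\sigma_2}\rho e^{-it\sigma_2}$ $(t\in\R)$ and $\rho\mapsto\sigma_3\overline\rho\sigma_3$. These are the rotations about the $y$ axis and the reflection $x\mapsto-x$. So $\cG\cong\bO(2)$ consists of the maps that act orthogonally on $(x,z)$ and fix $y$. Let $\kappa(\rho)=\overline\rho$ and $\cK=\{\mathrm{id},\kappa\}$. Then $\cG\times\cK$ is the group of Wigner symmetries preserving the $y$ axis.

Define two semigroups of self-maps of $\cS(\cH)$ by
\begin{align*}
\Fall&=\{\xi\mid \xi(\rho)\in\{\rho,\overline\rho\}\text{ for every state }\rho\},\\
\Fpure&=\{\xi\in\Fall\mid \xi(\rho)=\rho\text{ for every mixed state }\rho\}.
\end{align*}
Their elements fix all real states. They need not be injective or surjective, as one sees by conjugating just the pure states with $y<0$.

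Each $\psi\in\cG\times\cK$ commutes with $\kappa$ and preserves purity, so $\xi\mapsto\psi^{-1}\circ\xi\circ\psi$ is an automorphism of both semigroups. The semidirect products below are taken with respect to this action, and a pair $(\psi,\xi)$ stands for the map $\psi\circ\xi$. Let $\Isom(D_{xz})$ denote the semigroup of $D_{xz}$-isometries.

Lemma \ref{lem:rigid} controls $x$ and $z$. To control $y$ we use the following formula from \cite{GPTV}, for which we give a direct proof.

\begin{lemma}\label{lem:self}
If $\bb_\rho=(x,y,z)$ and $s=\sqrt{1-x^2-y^2-z^2}$, then
\begin{equation}\label{eq:self}
D_{xz}^2(\rho,\rho)=\frac{2(x^2+2y^2+z^2)}{1+s}.
\end{equation}
\end{lemma}

\begin{proof}
Take any family from $\rho$ to $\omega$ and add the two equations \eqref{eq:family}. Since $\sigma_1,\sigma_2,\sigma_3$ anticommute, we get
\begin{equation}\label{eq:sum}
m_0+m_1+m_2+m_3=1,\qquad
\tfrac12(\bb_\rho+\bb_\omega)_j=2\operatorname{Re}\inner{a_0}{a_j}\quad(j=1,2,3).
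\end{equation}
Now let $\omega=\rho$ and $b=\bb_\rho$. The Cauchy--Schwarz inequality gives $b_j^2\le4m_0m_j$. Summing over $j$ yields $1-s^2\le4m_0(1-m_0)$, that is, $|2m_0-1|\le s$. Thus $2m_0\le1+s$, and
$$
m_j\ge\frac{b_j^2}{2(1+s)}\qquad(j=1,2,3).
$$
The self-adjoint matrix $X=\big((1+s)I+b\cdot\sigma\big)/\big(2\sqrt{1+s}\big)$ has square $\rho$, so it forms a one-element family from $\rho$ to $\rho$. It attains all three bounds, and \eqref{eq:self} follows from \eqref{eq:cost}.
\end{proof}

\begin{theorem}[{\cite[Theorem 2]{GPTV}}]\label{thm:xz}
The map $\psi\circ\xi$ is a $D_{xz}$-isometry whenever $\psi\in\cG\times\cK$ and $\xi\in\Fpure$. Every $D_{xz}$-isometry equals $\psi\circ\xi$ for a unique $\psi\in\cG$ and a unique $\xi\in\Fall$. That is,
\begin{equation}\label{eq:bounds}
(\cG\times\cK)\ltimes\Fpure\ \subseteq\ \Isom(D_{xz})\ \subseteq\ \cG\ltimes\Fall.
\end{equation}
\end{theorem}

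\begin{proof}
The elements of $\cG\times\cK$ are isometries by Lemma \ref{lem:inv}. A map $\xi\in\Fpure$ preserves purity and the vector $\bp_\rho=(x,z)$. By the equality in \eqref{eq:product}, it preserves the distance of any pair containing a pure state, and it fixes all other pairs. This proves the first assertion.

Let $\Phi$ be an isometry. By Lemma \ref{lem:rigid}, there is a $\psi\in\cG$ such that the isometry $\xi=\psi^{-1}\circ\Phi$ preserves the coordinates $x$ and $z$ of every state. For fixed $x$ and $z$, the right-hand side of \eqref{eq:self} is strictly increasing in $y^2$, because its numerator increases and its denominator decreases. So $\xi$ also preserves $y^2$, which means that $\xi\in\Fall$. Finally, in any such factorization $\psi$ agrees with $\Phi$ on the real states. This determines $\psi$, and hence $\xi$.
\end{proof}

\section{The exact semigroup in the clock and shift case}\label{sec:exact}

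To close the gap in \eqref{eq:bounds}, we repeat the estimate of Lemma \ref{lem:self} with $a_3$ in the role of $a_0$.

\begin{lemma}\label{lem:conj}
If $\rho$ is mixed and $\rho\ne\overline\rho$, then $D_{xz}(\rho,\overline\rho)>D_{xz}(\rho,\rho)$.
\end{lemma}

\begin{proof}
Rotations about the $y$ axis are isometries and commute with $\kappa$, so we may assume that $\bb_\rho=(0,y,z)$. By hypothesis, $y\neq0$ and $s=\sqrt{1-y^2-z^2}$ lies in $(0,1)$.

Take an optimal family from $\rho$ to $\overline\rho$. By \eqref{eq:sum}, $z=2\operatorname{Re}\inner{a_0}{a_3}$. Subtracting the equations \eqref{eq:family} and comparing the coefficients of $\sigma_2$ gives $y=2\operatorname{Im}\inner{a_1}{a_3}$, where the inner product is conjugate-linear in its first variable. Hence
$$
z^2\le4m_0m_3,\qquad y^2\le4m_1m_3.
$$
Adding these yields $1-s^2\le4m_3(1-m_3)$, so $t=2m_3$ lies in $[1-s,1+s]$. By \eqref{eq:cost} and \eqref{eq:self},
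$$
D_{xz}^2(\rho,\overline\rho)\ge4m_3+4m_1\ge2t+\frac{2y^2}{t}>2(1-s)+\frac{2y^2}{1+s}=D_{xz}^2(\rho,\rho).
$$
The strict inequality holds because $y\ne0$ and $t$ cannot equal both $1-s$ and $1+s$.
\end{proof}

\begin{theorem}\label{thm:exact}
$\Isom(D_{xz})=(\cG\times\cK)\ltimes\Fpure$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:xz}, it suffices to show that an isometry $\xi\in\Fall$ satisfies $\xi\in\Fpure$ or $\kappa\circ\xi\in\Fpure$. Let $M$ be the set of non-real mixed states. For $\rho\in M$, put $\epsilon(\rho)=1$ if $\xi(\rho)=\rho$, and $\epsilon(\rho)=-1$ if $\xi(\rho)=\overline\rho$. We must show that $\epsilon$ is constant. Since $\xi$ and $\kappa$ are isometries, for $\rho,\omega\in M$ we have
\begin{equation}\label{eq:sign}
\epsilon(\rho)\ne\epsilon(\omega)\quad\Longrightarrow\quad D_{xz}(\rho,\omega)=D_{xz}(\rho,\overline\omega).
\end{equation}

Fix $\rho\in M$. Mixing couplings shows that $\omega\mapsto D_{xz}^2(\rho,\omega)$ is convex, so it is continuous on the open Bloch ball. By Lemma \ref{lem:conj}, the equality in \eqref{eq:sign} therefore fails for all $\omega$ near $\rho$, and it also fails for $\omega=\overline\rho$. Thus $\epsilon$ is locally constant, and $\epsilon(\overline\rho)=\epsilon(\rho)$. As $M$ is the union of two open half-balls exchanged by $\kappa$, the function $\epsilon$ is constant.
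\end{proof}

\end{document}
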